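\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\title{Using Population Outcomes to Generalize Experiments\\ without Ignorable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighting estimators of the population average treatment effect (PATE) assume that covariates explain selection into the experiment. Outcomes observed in the population can refute this assumption. We show when they can also remove the resulting bias. We let selection into each of $J$ experimental sites depend on the untreated outcome, and assume that the distribution of the treated outcome, given the covariates and the untreated outcome, is shared. Existing identification results for this model need as many sites as the outcome has values, which excludes continuous outcomes. We prove that what matters is the number of latent types of response to treatment. With $k$ types, $2k$ sufficiently different sites identify the PATE and the joint distribution of the potential outcomes, and $2k-1$ sites do not. The analyst need not assume that there are $k$ types, because the data certify the restriction that is used. We construct a confidence interval that has finite-sample coverage under arbitrary effect heterogeneity and unknown smooth selection. If treatment preserves ranks up to continuous noise of size $s$, its expected length has order $n^{-1/2}+s^{2\lfloor J/2\rfloor}$, and no valid interval has a smaller order.
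\end{abstract}

\section{Introduction}

Randomization protects a comparison of treated and control units, but it does not make those units representative of the people a policy will reach. The usual remedy reweights the experiment to match the covariates of a target population (Cole and Stuart, 2010; Dahabreh et al., 2019). This identifies the population average treatment effect (PATE) when selection is ignorable given the covariates.

Researchers often observe outcomes in the population as well. Huang, Egami, Hartman and Miratrix (2021) use them to train a prediction model that lowers the variance of weighting estimators, while retaining ignorability. Population outcomes also permit a placebo test, since reweighted experimental controls should resemble the untreated population (Hotz et al., 2005; Hartman et al., 2015). Huang et al.\ point out that a disagreement between the two sources may signal a failure of external validity. In that event a smaller variance is of little help. The question becomes whether the experiment can be generalized at all.

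Ignorability has two parts. The first says that, given covariates, the untreated outcome $Y(0)$ has the same distribution in the experiment and in the population. The second says that units with the same covariates and the same $Y(0)$ have the same distribution of responses to treatment. Placebo tests examine the first part. We drop it and keep the second. The difficulty is that the correct sampling weight now depends on $Y(0)$, which is missing for every treated unit.

We propose \emph{interpolated weighting} for experiments with several sites. For each treated unit we make $k$ guesses of its untreated outcome. We then choose weights across $2k$ sites that undo selection, to second order, at every guess. The same construction gives an observable measure of how wrong the guesses are. This leads to three results.
\begin{enumerate}
\item For every pattern of effect heterogeneity, the bias is bounded by an identified diagnostic (Theorem~\ref{thm:bias}).
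\item With $k$ response types, $2k$ diverse sites are sufficient and necessary for point identification (Corollary~\ref{cor:id} and Theorem~\ref{thm:nec}).
\item A single confidence interval is valid under arbitrary heterogeneity and adapts to these structures. When treatment preserves ranks up to noise of size $s$, it attains the optimal length $n^{-1/2}+s^{2\lfloor J/2\rfloor}$ (Theorems~\ref{thm:ci} and~\ref{thm:opt}).
\end{enumerate}

Section~\ref{sec:setup} gives the setting and reviews existing results. Section~\ref{sec:iw} develops interpolated weighting, Section~\ref{sec:inf} treats inference with unknown selection, and Section~\ref{sec:ext} extends the one-type case to general sites and vector outcomes. All proofs are in the Supplementary Materials.

\subsection{Background}

The application in Huang et al.\ is the National Job Training Partnership Act (JTPA) Study, which has 16 sites and measures earnings. It illustrates our setting. People apply for training partly because of what they expect to earn without it, and measured covariates do not remove all of this selection (Heckman et al., 1998). Sites differ in whom they attract. Earnings take far more than 16 values, and the assumption that training preserves everyone's rank is open to doubt (Heckman et al., 1997). Our contribution is theoretical, and we do not reanalyze these data.

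\section{Existing Approaches to Generalization}\label{sec:setup}

\subsection{Setup}

A unit has covariates $X\in\cX$ and potential outcomes $Y(0)\in[0,1]$ and $Y(1)\in\cT=[-\bar t,\bar t\,]$. We write $y$ for a value of $Y(0)$ and $t$ for a value of $Y(1)$. In the target population, $(X,Y(0))$ has distribution $F$, and $Y(1)$ has conditional distribution $K(x,y,dt)$. We call $K$ the \emph{response kernel}. The distribution $F$ may have atoms, as earnings do at zero. Population expectations are written $\E_F$, and the PATE is
\[
\tau=\E_F\{Y(1)-Y(0)\}.
\]
Our results apply more generally to $\theta=\E_F\,\phi(X,Y(0),Y(1))$. For example, $\phi=(t-y)^2$ gives the second moment of the individual effects.

There are $J$ sites, with expectations $\E_j$. In site $j$, let $F_j$ be the distribution of $(X,Y(0))$ and $G_j$ that of $(X,Y(1))$. Selection is described by the relative densities
\[
\pi_j(x,y)=\frac{dF_j}{dF}(x,y),\qquad \pi=(\pi_1,\dots,\pi_J)^\top .
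\]

\subsection{Assumptions}

\begin{assumption}[Randomization and Population Outcomes]\label{as:data}
We observe independent i.i.d.\ samples: $n$ control units from each $F_j$, $n$ treated units from each $G_j$, and $N\ge n$ untreated population units from $F$.
\end{assumption}

\begin{assumption}[Shared Response]\label{as:inv}
In every site, the conditional distribution of $Y(1)$ given $(X,Y(0))$ is $K$.
\end{assumption}

The ignorability assumption of Huang et al.\ is Assumption~\ref{as:inv} together with the requirement that $\pi_j$ not depend on $y$. Assumption~\ref{as:inv} gives, for every bounded $g$,
\begin{equation}\label{eq:basic}
\E_j\,g(X,Y(1))=\E_F\{\pi_j(X,Y(0))\,g(X,Y(1))\}.
\end{equation}
The data identify $F$, $\pi$ and $G_1,\dots,G_J$. The \emph{identified set} for $\theta$ consists of its values over all kernels that produce the same $G_1,\dots,G_J$. We never restrict these competing kernels.

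Population outcomes are essential here. Let $\psi$ be bounded with $\E_F\{\psi(X,Y(0))\mid X\}=0$. Replacing $F$ by $(1+\epsilon\psi)F$ and $\pi$ by $\pi/(1+\epsilon\psi)$ leaves the site data and the population covariates unchanged. For some $\psi$ it changes $\tau$, unless the mean effect given $(X,Y(0))$ depends only on $X$.

\subsection{Identification of the PATE}

With one experiment, the untreated outcomes of a new population yield bounds on the PATE (Gechter, 2015). A point estimate follows if one assumes that treatment preserves ranks, as in the quantile transformations of Athey and Imbens (2006). Recent work identifies the joint distribution of potential outcomes by restricting its support (Koch and Imai, 2026) or its dependence structure (Liang, 2026). Sensitivity analyses instead assume a limit on the failure of ignorability (Asiaee et al., 2026; Boyarsky et al., 2026).

The closest work is Wu and Mao (2025), who introduced Assumption~\ref{as:inv} for multiple trials and noted its use for generalizing to an untreated population. They solve the linear system~\eqref{eq:basic} under a rank condition, which requires at least as many trials as outcome categories. Shahn and Madigan (2025) observe that the levels of a suitable covariate within one trial can serve as sites. Their observation applies to our results too.

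For a continuous outcome, no finite number of sites satisfies the rank condition. We use two further facts about $K$: it is nonnegative, and it has total mass one.

\section{Interpolated Weighting}\label{sec:iw}

\subsection{Setup}

The sites must select on $Y(0)$ in different ways. Write $g[z_1,\dots,z_i]$ for the divided difference of $g$ at possibly repeated nodes.

\begin{assumption}[Site Diversity of Order $k$]\label{as:div}
The functions $\pi_j(x,\cdot)$ have $C^{2k}[0,1]$ norms at most $B$. There are $\kappa>0$ and a $2k\times J$ matrix $\Lambda$ with entries in $[-1,1]$ such that, with $u=\Lambda\pi$, the matrix
\[
M_x(z)=\bigl(u_j(x,\cdot)[z_1,\dots,z_i]\bigr)_{i,j=1}^{2k}
\]
satisfies $|\det M_x(z)|\ge\kappa$ for all $x\in\cX$ and $z\in[0,1]^{2k}$.
\end{assumption}

For a given $x$, the determinant never vanishes exactly when no nontrivial combination of $u_1,\dots,u_{2k}$ has $2k$ zeros, counting multiplicity. Such functions form an extended Chebyshev system (Karlin and Studden, 1966). The assumption requires $J\ge2k$ and concerns only the observable distributions of untreated outcomes. For two sites with positive $\pi_j$, it says that the odds of belonging to one site rather than the other have a nonvanishing derivative in $y$.

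\paragraph{Example: Logistic Selection.}
Let $\pi_j(x,y)=\exp\{\gamma_j(x)+\beta_jy\}$, with bounded $\gamma_j$ and distinct slopes $\beta_j$. A nontrivial sum of $m$ exponentials has at most $m-1$ real zeros. Assumption~\ref{as:div} therefore holds for every $k\le J/2$.

\paragraph{Example: Many Varied Sites.}
Suppose there are no covariates and the closed linear span of $\pi_1,\pi_2,\dots$ in $C^{2k}[0,1]$ contains the polynomials of degree below $2k$. The determinant equals one for $1,y,\dots,y^{2k-1}$. By continuity, Assumption~\ref{as:div} holds for some finite $J$.

\subsection{Interpolated Weights}

Let $b(x,t)=(b_1,\dots,b_k)\in[0,1]^k$ be any measurable rule that makes $k$ guesses of $Y(0)$ from $(X,Y(1))$. Its error is
\begin{equation}\label{eq:Delta}
\Delta(b)=\E_F\prod_{i=1}^k\{Y(0)-b_i(X,Y(1))\}^2 .
\end{equation}
A unit contributes zero as soon as one guess is right.

Given $b\in[0,1]^k$, put $z=(b_1,b_1,\dots,b_k,b_k)$. For a function $g$ of $y$, define
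\[
a(g;x,b)=\Lambda^\top M_x(z)^{-1}\bigl(g[z_1],\,g[z_1,z_2],\dots,g[z_1,\dots,z_{2k}]\bigr)^\top\in\mathbb R^J .
\]
Then $a(g;x,b)^\top\pi(x,\cdot)$ matches the value and the slope of $g$ at each guess. It also matches higher derivatives when guesses coincide.

\begin{definition}[Interpolated Weighting and Its Diagnostic]\label{def:iw}
Let $A(y)=e^{\lambda y}$, where $\lambda$ is a sufficiently large constant depending only on $(k,J,B,\kappa)$. Set
\[
W(x,t)=a\bigl(\phi(x,\cdot,t);x,b(x,t)\bigr),\qquad V(x,t)=a\bigl(A;x,b(x,t)\bigr),
\]
and define
\[
\theta_b=\sum_{j=1}^J\E_jW_j(X,Y(1)),\qquad
D_b=\E_FA(Y(0))-\sum_{j=1}^J\E_jV_j(X,Y(1)).
\]
\end{definition}

Both quantities are identified. For the PATE, one can take $\phi=t$ and subtract the population mean of $Y(0)$. Then $W_j=t\,w_j$ with $w=a(1;x,b)$, so $\theta_b$ is a weighted mean of treated outcomes. Ordinary weights solve $w\pi=1$. These weights, which may be negative, solve $\sum_jw_j\pi_j=1$ to second order at each guess.

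\subsection{Bias and Diagnostics}

\begin{theorem}[An Identified Bound on the Bias]\label{thm:bias}
Suppose Assumptions~\ref{as:data}--\ref{as:div} hold and the $C^{2k}$ norms of $\phi(x,\cdot,t)$ are uniformly bounded. There are $c,C>0$, depending only on that bound and on $(k,J,B,\kappa)$, such that for every kernel $K$ and every rule $b$,
\[
|\theta-\theta_b|\le C\Delta(b),\qquad c\,\Delta(b)\le D_b\le C\Delta(b).
\]
\end{theorem}

The error $\Delta(b)$ involves both potential outcomes of the same unit. Nevertheless, the identified number $D_b$ determines it up to constant factors, and $|\theta-\theta_b|\le (C/c)D_b$. The rule $b$ can come from any algorithm, and the covariate space is arbitrary.

\paragraph{Example: Two Sites.}
Take logistic selection with slopes $\beta$ and $-\beta$, and one guess $b$. The weights are $w_j=1/\{2\pi_j(x,b)\}$, and~\eqref{eq:basic} gives
\[
\E_1w_1+\E_2w_2=\E_F\cosh\bigl[\beta\{Y(0)-b(X,Y(1))\}\bigr].
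\]
The total weight of the treated units is thus at least one. It equals one only if the guess is right for almost every unit. The diagnostic $D_b$ extends this observation to any number of guesses.

\paragraph{Remark.}
Interpolation with double nodes goes back to Markov's work on the moment problem (Karlin and Studden, 1966). It underlies the recovery of a nonnegative measure with $k$ atoms from $2k+1$ generalized moments (de Castro and Gamboa, 2012). Here there is one such problem for each value of $(X,Y(1))$, and the problems are linked through $F$. That link supplies $\E_FA(Y(0))$ and makes a $(2k+1)$st site unnecessary. Bounds that remain valid for an arbitrary working model also appear in Ji et al.\ (2023), for a single experiment.

\paragraph{Remark.}
Suppose each site has its own kernel, within total variation $\eta$ of $K$. Since $W$ and $V$ are bounded, $\theta_b$ and $D_b$ change by $O(\eta)$. The bound becomes $|\theta-\theta_b|\le C'(|D_b|+\eta)$.

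\subsection{The Number of Sites}

\begin{definition}[Response Types]
The kernel has \emph{$k$ response types} if
\[
K(x,y,\cdot)=\sum_{i=1}^kp_i(x,y)\,\delta_{h_i(x,y)},
\]
where each response curve $h_i$ is strictly increasing in $y$.
\end{definition}

The types are unobserved, and the curves and type probabilities are unknown measurable functions. The curves may cross. One type is rank preservation. Two types cover a program that does nothing for some people and raises the earnings of others along an unknown curve. If individual effects take at most $k$ values, there are $k$ types.

\begin{corollary}[Sufficiency of $2k$ Sites]\label{cor:id}
Under the conditions of Theorem~\ref{thm:bias}, the identified set for $\theta$ has diameter at most $C'\inf_b\Delta(b)$. If the true kernel has $k$ response types, then the population distribution of $(X,Y(0),Y(1))$ is point identified among all kernels. In particular, so is the PATE.
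\end{corollary}

The count cannot be reduced. Call $m$ continuous functions a \emph{Chebyshev system} if no nontrivial combination of them has $m$ distinct zeros in $[0,1]$.

\begin{theorem}[Necessity of $2k$ Sites]\label{thm:nec}
Suppose there are no covariates, $F$ has a positive continuous density, and both $(\pi_1,\dots,\pi_J)$ and $(\pi_1,\dots,\pi_J,1)$ are Chebyshev systems. Let $K$ have $k$ response types, with continuous $p_i$ and with $h_i\in C^1$, $h_i'>0$. Suppose the types are distinct, in that $h_1(y_1)=\dots=h_k(y_k)$ for some distinct $y_i\in(0,1)$ with $p_i(y_i)>0$. If $J<2k$, the PATE is not point identified.
\end{theorem}

Under logistic selection with distinct nonzero slopes, the PATE at every such kernel is therefore identified if and only if $J\ge2k$. In the logistic case the bias constant is explicit, and it gives a bound that needs no structure on the effects.

\begin{corollary}[Arbitrary Heterogeneity]\label{cor:logit}
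Under logistic selection, use the first $2k$ sites and $\phi=t$. Then
\[
|\E_FY(1)-\theta_b|\le\frac{\bar t\,\Delta(b)}{(2k)!}\prod_{j=1}^{2k}|\beta_j|e^{|\beta_j|}.
\]
There is a constant rule $b$ with $\Delta(b)\le4\cdot16^{-k}$ for every kernel.
\end{corollary}

\section{Inference with Unknown Selection}\label{sec:inf}

If $\pi$ is known and $b$ is chosen on separate data, $\theta_b$ and $D_b$ are estimated by sample means of bounded variables. Theorem~\ref{thm:bias} and Hoeffding's inequality then give a confidence interval in closed form. We now let $\pi$ be unknown and nonparametric, and we remove the need to choose $b$ or $k$.

We cover two kinds of covariates, each with a norm on functions of $x$ and one outcome.
\begin{itemize}
\item[(A)] $\cX$ is finite and $\ell=1$. The norm $\|g\|$ is the maximum over $x$ of the supremum norm plus the total variation of $g(x,\cdot)$. Smoothness is understood within each $x$.
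\item[(B)] $\cX=[0,1]^d$, $\ell>(d+1)/2$ is an integer, and $\|g\|$ is the $C^\ell$ norm.
\end{itemize}
For a signed measure $\nu$, put $\|\nu\|_*=\sup_{\|g\|\le1}|\int g\,d\nu|$. The empirical distribution $\hat P$ of $n$ draws from any $P$ satisfies
\begin{equation}\label{eq:emp}
\E\|\hat P-P\|_*\le C_0/\sqrt n,
\end{equation}
where $C_0$ does not depend on $P$. In case (A) this follows from the Dvoretzky--Kiefer--Wolfowitz inequality. In case (B) it follows from Theorems 2.7.1 and 2.14.1 of van der Vaart and Wellner (1996).

Let $r=J+\ell$. Let $\cM$ contain all triples $(F,\pi,K)$ with $\|\pi_j\|_{C^r}\le B$ for every $j$. This model places no restriction on $F$ or $K$, and it does not impose site diversity. We assume $\phi\in C^r$.

\begin{definition}[Projection Interval]
Let $\epsilon_n=\bigl[C_0+\sqrt{2\log\{(2J+1)/\alpha\}}\bigr]/\sqrt n$. Retain the members of $\cM$ whose $2J+1$ observable distributions are each within $\epsilon_n$, in $\|\cdot\|_*$, of the corresponding empirical distribution. The interval $\hat I$ is the closed convex hull of their values of $\theta$.
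\end{definition}

Projecting a confidence region is a standard device; see, for example, Ignatiadis and Wager (2022). What requires proof is that the interval is short.

\subsection{Coverage and Length}

\begin{theorem}[Finite-Sample Coverage and Adaptive Length]\label{thm:ci}
Under Assumptions~\ref{as:data} and~\ref{as:inv}, $\hat I$ contains $\theta$ with probability at least $1-\alpha$ at every member of $\cM$ and for every $n$.

Suppose also that the true $\pi$ satisfies Assumption~\ref{as:div}, that $F$ has full support, and that $\|Kg\|\le L\|g\|$ for all $g$, where $Kg(x,y)=\int g(x,t)K(x,y,dt)$. Then
\[
\E|\hat I|\le C\Bigl\{n^{-1/2}+\inf_{b:\,\max_i\|b_i\|\le L}\Delta(b)\Bigr\}.
\]
The constant $C$ does not depend on $n$ or $N$, and depends on $K$ only through $L$.
\end{theorem}

The additional conditions concern the true distribution and affect only the length. In case (A), suppose there are $k$ response types whose probabilities $p_i(x,\cdot)$ have bounded variation. Composition with a monotone function does not increase variation, and the inverse response curves are monotone. The infimum is therefore zero for a finite $L$, and
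\[
\E|\hat I|=O(n^{-1/2}).
\]
This requires no smoothness of the curves, no separation between them, and no lower bound on the type probabilities. In case (B) the same rate holds if the $p_i$ are $C^\ell$, each $h_i(x,\cdot)$ maps $[0,1]$ onto $\cT$, and the curves and their inverses are jointly $C^\ell$.

\subsection{Optimality}

We next determine the cost of continuous heterogeneity. Suppose there are no covariates and the true kernel is given by
\begin{equation}\label{eq:noise}
Y(1)=h\bigl(Y(0)+s\xi\bigr),\qquad 0\le s\le1 .
\end{equation}
Here $h:[-1,2]\to\cT$ is $C^1$ with $h'>0$. The noise $\xi$ is independent of $Y(0)$, lies in $[-1,1]$, and has a density bounded away from zero there. The analyst does not know that the kernel has this form. Call an interval \emph{honest} if its coverage is at least $1-\alpha$ throughout $\cM$.

\begin{theorem}[Optimal Length]\label{thm:opt}
Let $J\ge2$ and $\alpha<1/2$. Fix $(F,\pi)$ in the model such that the density of $F$ and all $\pi_j$ are positive and $C^\infty$ on $[0,1]$. Suppose Assumption~\ref{as:div} holds with $k=\lfloor J/2\rfloor$, and the Wronskians of $(\pi_1,\dots,\pi_J)$ and $(\pi_1,\dots,\pi_J,1)$ are both nonzero at some point of $(0,1)$. Under~\eqref{eq:noise}, intervals for the PATE satisfy
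\[
c\bigl(n^{-1/2}+s^{2\lfloor J/2\rfloor}\bigr)\le\inf_{I\ \mathrm{honest}}\E|I|\le\E|\hat I|\le C\bigl(n^{-1/2}+s^{2\lfloor J/2\rfloor}\bigr),
\]
where $\hat I$ uses the norm in (A) and $c,C>0$ do not depend on $n$, $N$ or $s$. The lower bound holds even if $F$ and $\pi$ are known.
\end{theorem}

Logistic selection with distinct nonzero slopes meets the diversity and Wronskian conditions. The proof of the lower bound also covers $J=1$. In that case the identified set has width bounded away from zero for all $s>0$, however small.

A single site thus leaves a fixed ambiguity, even when treatment very nearly preserves ranks. Two sites reduce it to order $s^2$, and each further pair contributes another factor of $s^2$. An unpaired site does not change the order. Root-$n$ inference is possible exactly when $s=O\bigl(n^{-1/(4\lfloor J/2\rfloor)}\bigr)$.

\section{Extension: General Sites and Vector Outcomes}\label{sec:ext}

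For one response type, the Chebyshev structure can be replaced by a condition that holds generically. In this section the potential outcomes may be vectors. Pool the sites with equal probabilities, and write $\bar\E$ for the pooled expectation. Let $\bar\pi=J^{-1}\sum_j\pi_j>0$. Let $\rho^0=\pi/(J\bar\pi)$ be the vector of site probabilities given $(X,Y(0))$, and let $\rho^1$ be the corresponding vector given $(X,Y(1))$. The two vectors are identified from the two arms.

\begin{theorem}[Bias and Lost Information about the Site]\label{thm:ext}
Suppose Assumption~\ref{as:inv} holds and $1/\bar\pi=v(x,\rho^0)$, where $v$ is bounded and $v(x,\cdot)$ has a bounded, $L$-Lipschitz gradient on the simplex, uniformly in $x$. For every $|\psi|\le1$,
\[
\bigl|\E_F\psi(Y(1))-\bar\E\{v(X,\rho^1)\psi(Y(1))\}\bigr|\le\frac L2\bigl(\bar\E|\rho^0|^2-\bar\E|\rho^1|^2\bigr).
\]
The right side is zero if $Y(0)$ is a function of $(X,Y(1))$.
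\end{theorem}

The bias is bounded by how much harder it is to predict a unit's site in the treated arm than in the control arm. The martingale relation behind this bound comes from the comparison of experiments (Blackwell, 1953) and is central to simultaneous optimal transport (Wang and Zhang, 2022).

With no covariates, smooth positive $\pi_j$ and $Y(0)\in[0,1]^p$, a suitable $v$ exists whenever $\rho^0$ is an embedding. By Whitney's theorem, embeddings are open and dense when $J\ge2p+2$. Four generic sites therefore suffice for a scalar outcome whose ranks are preserved by treatment.

\section{Conclusion}

A failed placebo test need not end an attempt at generalization. If sites select differently on the untreated outcome and share a response kernel, population outcomes both correct the selection and bound the bias that remains. We have determined how many sites this takes and how short a valid interval can be.

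Assumption~\ref{as:inv} remains substantive. It excludes selection on gains beyond what $X$ and $Y(0)$ explain, as well as differences in how sites deliver treatment. Our constants deteriorate when sites are nearly alike, so small values of $k$ are the most relevant in practice. Finally, the interval for unknown selection needs a smoothness bound and is defined by an infinite-dimensional optimization, for which we have not given an efficient algorithm.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Asiaee, A., Pal, S., Beck, C. and Huling, J. D. (2026). Sharp bounds for treatment effect generalization under outcome distribution shift. arXiv:2602.09595.

Athey, S. and Imbens, G. W. (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} 24.

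Boyarsky, A., Egami, N. and Namkoong, H. (2026). A sensitivity framework for assessing external validity. arXiv:2611.16242.

Cole, S. R. and Stuart, E. A. (2010). Generalizing evidence from randomized clinical trials to target populations. \emph{Am. J. Epidemiol.} 172.

Dahabreh, I. J., Robertson, S. E., Tchetgen Tchetgen, E. J., Stuart, E. A. and Hern\'an, M. A. (2019). Generalizing causal inferences from individuals in randomized trials to all trial-eligible individuals. \emph{Biometrics} 75.

de Boor, C. (2005). Divided differences. \emph{Surveys in Approximation Theory} 1.

de Castro, Y. and Gamboa, F. (2012). Exact reconstruction using Beurling minimal extrapolation. \emph{J. Math. Anal. Appl.} 395.

Gechter, M. (2015). Generalizing the results from social experiments: theory and evidence from Mexico and India. Working paper, Boston University.

Hartman, E., Grieve, R., Ramsahai, R. and Sekhon, J. S. (2015). From sample average treatment effect to population average treatment effect on the treated. \emph{J. R. Stat. Soc. A} 178.

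Heckman, J., Ichimura, H., Smith, J. and Todd, P. (1998). Characterizing selection bias using experimental data. \emph{Econometrica} 66.

Heckman, J., Smith, J. and Clements, N. (1997). Making the most out of programme evaluations and social experiments. \emph{Rev. Econ. Stud.} 64.

Hotz, V. J., Imbens, G. W. and Mortimer, J. H. (2005). Predicting the efficacy of future training programs using past experiences at other locations. \emph{J. Econometrics} 125.

Huang, M., Egami, N., Hartman, E. and Miratrix, L. (2021). Leveraging population outcomes to improve the generalization of experimental results. arXiv:2111.01357.

Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117.

Itzykson, C. and Zuber, J.-B. (1980). The planar approximation. II. \emph{J. Math. Phys.} 21.

Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

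Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems}. Interscience.

Koch, B. and Imai, K. (2026). A general framework for identifying the joint potential outcome distribution through support restrictions. arXiv:2611.31900.

Liang, T. (2026). Nonparametric point identification of treatment effect distributions via rank stickiness. arXiv:2604.21548.

Shahn, Z. and Madigan, D. (2025). Identification and estimation of joint potential outcome distributions from a single study. arXiv:2509.20506.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wang, R. and Zhang, Z. (2022). Simultaneous optimal transport. arXiv:2201.03483.

Wu, P. and Mao, X. (2025). The promises of multiple experiments: identifying joint distribution of potential outcomes. arXiv:2504.20470.
\par\endgroup

\newpage
\appendix
\begin{center}\Large\textbf{Supplementary Materials}\end{center}

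\section{Proofs and Derivations}

Constants may change from line to line. We write $\mu(dx,dy,dt)=F(dx,dy)K(x,y,dt)$ for the population joint distribution, and $\omega_b(y)=\prod_{i=1}^k(y-b_i)^2$.

\subsection{Derivation of the Interpolation Bounds}

We use the following standard facts about divided differences (de Boor, 2005).
\begin{itemize}
\item The Hermite--Genocchi formula expresses $g[z_1,\dots,z_i]$ as the integral of $g^{(i-1)}(\sum_l\zeta_lz_l)$ over the simplex of weights $\zeta$, with total mass $1/(i-1)!$.
\item The partial derivative of $g[z_1,\dots,z_i]$ in $z_l$ is $g[z_1,\dots,z_i,z_l]$.
\item If $g[z_1,\dots,z_i]=0$ for all $i\le m$, Newton's formula gives $g(y)=g[z_1,\dots,z_m,y]\prod_{l\le m}(y-z_l)$.
\item At distinct nodes, $\det(g_j[z_1,\dots,z_i])=\det(g_j(z_i))/\prod_{l<i}(z_i-z_l)$. The left side is therefore symmetric in the nodes, and by continuity it remains so when they repeat.
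\end{itemize}

\begin{lemma}\label{lem:interp}
Under Assumption~\ref{as:div}, there are $\lambda,c,C>0$ depending only on $(k,J,B,\kappa)$ such that, for all $x$, $b$, $y$ and $g\in C^{2k}[0,1]$, we have $|a(g;x,b)|\le C\|g\|_{C^{2k}}$ and
\begin{gather}
|g(y)-a(g;x,b)^\top\pi(x,y)|\le C\|g\|_{C^{2k}}\,\omega_b(y),\label{eq:upper}\\
A(y)-a(A;x,b)^\top\pi(x,y)\ge c\,\omega_b(y),\qquad A(y)=e^{\lambda y}.\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x$, put $m=2k$, and let $z=(b_1,b_1,\dots,b_k,b_k)$. The entries of $M=M_x$ are bounded and $|\det M|\ge\kappa$, so Cramer's rule bounds $a$. The remainder $R_g=g-a^\top\pi$ satisfies $R_g[z_1,\dots,z_i]=0$ for $i\le m$. Hence
\[
R_g(y)=R_g[z,y]\,\omega_b(y).
\]
Since $|R_g[z,y]|\le\sup|R_g^{(m)}|/m!$, this proves~\eqref{eq:upper}.

For~\eqref{eq:lower}, let $M^+$ be the $(m+1)\times(m+1)$ matrix of divided differences of $(u_1,\dots,u_m,A)$. Subtracting the interpolant from the last column gives
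\begin{equation}\label{eq:ratio}
\det M^+(z,y)=R_A[z,y]\det M(z).
\end{equation}
Let $v_1\le\dots\le v_{m+1}$ be the nodes $(z,y)$ in increasing order, and put $A_i=A[v_1,\dots,v_i]>0$. Translating all nodes by $\epsilon$ multiplies $A_i$ by $e^{\lambda\epsilon}$. Differentiating at $\epsilon=0$ gives
\[
\lambda A_i=\sum_{l=1}^iA[v_1,\dots,v_i,v_l]\le iA_{i+1},
\]
because divided differences of $A$ increase in each node. For $\lambda\ge m$, it follows that $A_i\le(m/\lambda)A_{m+1}$ for all $i\le m$. Using symmetry and expanding along the last column,
\[
\det M^+(z,y)=\det M^+(v)=A_{m+1}\{\det M(v_1,\dots,v_m)+e\},\qquad|e|\le C_1/\lambda,
\]
where $C_1$ depends only on $(k,J,B)$. Take $\lambda\ge\max(m,2C_1/\kappa)$. The function $\det M$ has one sign on the connected cube $[0,1]^m$, and $A_{m+1}\ge\lambda^m/m!$. By~\eqref{eq:ratio},
\[
R_A[z,y]\ge\frac{\lambda^m\kappa}{2\,m!\,\sup|\det M|}\ge c>0.\qedhere
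\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bias}}

Applying~\eqref{eq:basic} to each $W_j$ and $V_j$ gives
\[
\theta-\theta_b=\int\{\phi(x,y,t)-W(x,t)^\top\pi(x,y)\}\,d\mu,\qquad
D_b=\int\{A(y)-V(x,t)^\top\pi(x,y)\}\,d\mu .
\]
By Lemma~\ref{lem:interp}, the first integrand is at most $C\omega_{b(x,t)}(y)$ in absolute value. The second lies between $c\,\omega_{b(x,t)}(y)$ and $C\omega_{b(x,t)}(y)$. The integral of $\omega_{b(x,t)}(y)$ under $\mu$ is $\Delta(b)$. \qed

\subsection{Proof of Corollary~\ref{cor:id}}

Let $K'$ produce the same $G_j$ as $K$, and mark its quantities with primes. The two kernels have the same $\theta_b$ and $D_b$. Theorem~\ref{thm:bias}, applied to both, gives
\[
|\theta'-\theta|\le|\theta'-\theta_b|+|\theta-\theta_b|\le2(C/c)D_b\le2(C^2/c)\Delta(b).
\]
This holds for all $b$, which proves the first claim.

For $k$ response types, define
\[
b_i(x,t)=\sup\{y\in[0,1]\cap\mathbb Q:h_i(x,y)\le t\},\qquad\sup\emptyset=0 .
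\]
This function is measurable and nondecreasing in $t$, and $b_i(x,h_i(x,y))=y$. Thus $\Delta(b)=0$. Every $\theta$ of the form $\E_F\{g(X,Y(1))Y(0)^p\}$, with $g$ bounded and $p$ a nonnegative integer, is then identified. These expectations determine $\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:nec}}

Order the types so that $y_1<\dots<y_k$. Let $t_0=h_i(y_i)$, and let $b_i=h_i^{-1}$ near $t_0$. For small $\eta>0$ and every $t\in[t_0,t_0+\eta]$,
\[
b_1(t)<b_1(t+\eta)<b_2(t)<b_2(t+\eta)<\dots<b_k(t+\eta).
\]
Since $J+1\le2k$, we can take the first $J+1$ of these points. Call them $z_1(t)<\dots<z_{J+1}(t)$.

Let $d_l(t)$ be the absolute value of $\det(\pi_j(z_i(t)))_{i\ne l,\,j\le J}$. By the Chebyshev property these determinants are nonzero, and by connectedness they have a common sign. Cofactor expansion gives
\begin{equation}\label{eq:null}
\sum_l(-1)^ld_l(t)\,\pi_j(z_l(t))=0\quad(j\le J),\qquad\sum_l(-1)^ld_l(t)\ne0 .
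\end{equation}
Up to sign, the first sum is a determinant with a repeated column, and the second is the determinant of $(\pi_1,\dots,\pi_J,1)$ at the nodes. The second sum is continuous in $t$, so it has constant sign.

Consider the following signed measure on pairs $(Y(0),Y(1))$:
\[
\nu=\int_{t_0}^{t_0+\eta}\sum_l(-1)^ld_l(t)\bigl\{\delta_{(z_l(t),\,t)}-\delta_{(z_l(t),\,t+\eta)}\bigr\}\,dt .
\]
For odd $l$, negative mass is placed at a point $(b_i(t),t)$. For even $l$, it is placed at a point $(b_i(t+\eta),t+\eta)$. All negative mass therefore lies on the response curves, with bounded density in the second coordinate. On curve $i$, the density of $\mu$ in that coordinate is $f(b_i)p_i(b_i)b_i'$, where $f$ is the density of $F$. This is bounded away from zero near $t_0$. Hence $\mu+\epsilon\nu\ge0$ for small $\epsilon>0$.

The first marginal of $\nu$ is zero, so $\mu+\epsilon\nu$ arises from $F$ and some kernel $K'$. By~\eqref{eq:null}, $K'$ gives the same $G_j$ for every $j$. Its PATE differs from $\tau$ by $-\epsilon\eta\int\sum_l(-1)^ld_l(t)\,dt\ne0$. \qed

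\subsection{Proof of Corollary~\ref{cor:logit}}

The factors $e^{\gamma_j(x)}$ do not affect the interpolant, so we may omit them. The Harish-Chandra--Itzykson--Zuber formula (Itzykson and Zuber, 1980) states that
\[
\frac{\det(e^{\beta_jz_i})_{i,j\le m}}{\prod_{l<i}(z_i-z_l)}=\frac{\prod_{l<j}(\beta_j-\beta_l)}{\prod_{p=1}^{m-1}p!}\int\exp\Bigl\{\sum_j\beta_j(U\,\mathrm{diag}(z)\,U^*)_{jj}\Bigr\}\,dU,
\]
where $dU$ is Haar probability measure on the unitary group. The diagonal entries in the exponent lie in $[0,1]$. The integral thus lies between $\exp\{\sum_j\min(\beta_j,0)\}$ and $\exp\{\sum_j\max(\beta_j,0)\}$.

Apply the formula to the slopes $(\beta_1,\dots,\beta_{2k})$ and to $(\beta_1,\dots,\beta_{2k},0)$. Identity~\eqref{eq:ratio}, with the constant function $1$ in place of $A$, gives
\[
|1-w^\top\pi(x,y)|\le\frac{\omega_b(y)}{(2k)!}\prod_{j=1}^{2k}|\beta_j|e^{|\beta_j|}.
\]
Multiplying by $|t|\le\bar t$ and integrating proves the bound. If $b$ lists the roots of the degree-$k$ Chebyshev polynomial on $[0,1]$, then $\sup_y\omega_b(y)=(2\cdot4^{-k})^2$. \qed

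\subsection{Proof of Theorem~\ref{thm:ci}}

The main step is a deterministic stability bound.

\begin{lemma}\label{lem:mod}
Let $(F,\pi,K)\in\cM$ satisfy the additional conditions of Theorem~\ref{thm:ci}, and let $\max_i\|b_i\|\le L$. Let $(F',\pi',K')$ be any member of $\cM$, and let $\delta$ be the largest of $\|F'-F\|_*$, $\|F_j'-F_j\|_*$ and $\|G_j'-G_j\|_*$ over $j$. Then
\[
|\theta'-\theta|\le C\{\delta+\Delta(b)\}.
\]
\end{lemma}

\begin{proof}
Both norms satisfy $\|g_1g_2\|\le C\|g_1\|\|g_2\|$, and $\|\pi_j'\|\le C$.

\emph{Step 1: the competing sites are diverse.} We have
\[
(\pi_j'-\pi_j)F=\pi_j'(F-F')+(F_j'-F_j),
\]
so $\|(\pi_j'-\pi_j)F\|_*\le C\delta$. Consider any sequence $g_i$ with $\|g_i\|_{C^r}\le2B$ and $\|g_iF\|_*\to0$. By the Arzel\`a--Ascoli theorem it is relatively compact in $C^{r-1}$. Every limit $g$ satisfies $gF=0$, and hence $g=0$ because $F$ has full support. Thus $g_i\to0$ in $C^{r-1}$.

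Since $r-1\ge2k$, there is $\delta_0>0$ such that $\delta\le\delta_0$ implies Assumption~\ref{as:div} for $\pi'$, with the same $\Lambda$ and with $\kappa/2$. If $\delta>\delta_0$, the lemma holds because $\phi$ is bounded. Assume from now on that $\delta\le\delta_0$.

\emph{Step 2: the weights have bounded norm.} Construct $W'$ and $V'$ as in Definition~\ref{def:iw} from $\pi'$ and the rule $b$, with $\lambda$ chosen for $\kappa/2$. Each coordinate has the form $\Phi(x,t,b(x,t))$. The function $\Phi$ is built from divided differences of order at most $2k-1$, and $r\ge2k+\ell$. The Hermite--Genocchi formula and Cramer's rule therefore bound the $C^\ell$ norm of $\Phi$. In case (A), a Lipschitz function of functions of bounded variation has bounded variation. In case (B), the chain rule applies. In both cases $\|W_j'\|,\|V_j'\|\le C$.

\emph{Step 3: weighted integrals nearly agree.} Let $g(x,t)$ satisfy $\|g\|\le C$. Then $\|Kg\|\le C$ and $\|\pi_j'Kg\|\le C$, so
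\begin{align*}
\int g\,\pi_j'\,d\mu=\int\pi_j'\,Kg\,dF
&=\int Kg\,dF_j'+O(\delta)
=\int Kg\,dF_j+O(\delta)\\
&=\int g\,dG_j+O(\delta)
=\int g\,dG_j'+O(\delta)
=\int g\,\pi_j'\,d\mu'+O(\delta).
\end{align*}
Only the true kernel $K$ needs to be regular here. Taking $g=V_j'$ and $g=W_j'$ and summing over $j$,
\begin{equation}\label{eq:agree}
\Bigl|\int V'^\top\pi'\,d(\mu'-\mu)\Bigr|+\Bigl|\int W'^\top\pi'\,d(\mu'-\mu)\Bigr|\le C\delta .
\end{equation}

\emph{Step 4: conclusion.} We also have $|\int A\,d(\mu'-\mu)|=|\int A\,d(F'-F)|\le C\delta$. Let $\Delta'(b)=\int\omega_b\,d\mu'$. Lemma~\ref{lem:interp} for $\pi'$, together with~\eqref{eq:agree}, gives
\[
c\,\Delta'(b)\le\int(A-V'^\top\pi')\,d\mu'\le\int(A-V'^\top\pi')\,d\mu+C\delta\le C\{\Delta(b)+\delta\}.
\]
Using~\eqref{eq:agree} again and then~\eqref{eq:upper},
\[
|\theta'-\theta|\le\Bigl|\int(\phi-W'^\top\pi')\,d(\mu'-\mu)\Bigr|+C\delta\le C\{\Delta'(b)+\Delta(b)+\delta\}.
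\]
The last two displays prove the lemma.
\end{proof}

Let $e_n$ be the largest of the $2J+1$ distances between an empirical distribution and its true counterpart. Changing one observation in a sample of size $n'\ge n$ changes its distance by at most $2/n'$. By~\eqref{eq:emp}, the bounded differences inequality and a union bound, $\Pr(e_n>\epsilon_n)\le\alpha$. When $e_n\le\epsilon_n$ the true model is retained, which proves coverage.

For every data set, each retained model has $\delta\le\epsilon_n+e_n$. Lemma~\ref{lem:mod} gives $|\hat I|\le2C\{\epsilon_n+e_n+\Delta(b)\}$, where an empty interval has length zero. Finally, $\E e_n\le(2J+1)C_0/\sqrt n$. Taking expectations (outer expectations, if needed) and the infimum over $b$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

Put $k=\lfloor J/2\rfloor$ and $Z=Y(0)+s\xi$.

\paragraph{Upper bound.}
The function $Kg(y)=\E\,g(h(y+s\xi))$ is an average of compositions of $g$ with increasing maps, so $\|Kg\|\le\|g\|$. Let all $k$ guesses equal $\sup\{y\in[0,1]:h(y)\le t\}$, with $\sup\emptyset=0$. This function is monotone, with norm at most $2$. At $t=Y(1)$ it equals the point of $[0,1]$ nearest to $Z$, which is within $s$ of $Y(0)$. Hence $\Delta(b)\le s^{2k}$, and Theorem~\ref{thm:ci} applies with $L=2$.

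\paragraph{Lower bound of order $s^{2k}$.}
Let $s>0$. We construct a kernel with the same observable distributions and a different PATE. It adds rare long jumps and offsets them within a narrow band around the diagonal.

Choose a compact interval $I_0\subset(0,1)$ of positive length on which both Wronskians are nonzero. On $I_0$, define
\[
\mathcal Lg=\frac{\mathrm{Wr}(\pi_1,\dots,\pi_J,g)}{\mathrm{Wr}(\pi_1,\dots,\pi_J)} .
\]
This is a differential operator of order $J$ with smooth coefficients and leading coefficient one. It satisfies $\mathcal L\pi_j=0$. The function $\mathcal L1$ has constant sign and is bounded away from zero. The formal adjoint $\mathcal L^*$ has leading term $(-1)^Jd^J/dy^J$.

For an interval $[y_-,y_+]$ in the interior of $I_0$, put
\[
g_\uparrow(y)=(y-y_-)_+^{J+2},\qquad g_\downarrow(y)=(y_+-y)_+^{J+2}.
\]
On $[y_-,y_+]$, each derivative of order below $J$ of either function is at most $C(y_+-y_-)$ times its $J$th derivative, in absolute value. We can therefore fix the interval short enough that
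\begin{equation}\label{eq:signs}
(-1)^J\mathcal L^*g_\uparrow\ge0,\qquad\mathcal L^*g_\downarrow\ge0\qquad\text{on }[y_-,y_+].
\end{equation}
Define
\[
H_1(y,z)=g_\downarrow(y)g_\uparrow(z),\qquad
H_2(y,z)=\begin{cases}g_\uparrow(y)g_\downarrow(z),&J\text{ odd},\\0,&J\text{ even}.\end{cases}
\]
Let $\chi:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,-1]$ and one on $[1,\infty)$. Fix $0<\sigma_0<(y_+-y_-)/2$ such that $[y_--\sigma_0,y_++\sigma_0]$ lies in the interior of $I_0$. With $\sigma=\sigma_0s$, set
\[
H=H_2+\chi\Bigl(\frac{y-z}{\sigma}\Bigr)(H_1-H_2),\qquad Q=\partial_z\mathcal L^*_yH .
\]
The function $H$ is nonnegative and $C^{J+1}$, and it is supported in $[y_--\sigma,y_++\sigma]^2$. We examine $Q$ in three regions.
\begin{itemize}
\item If $y-z>\sigma$, then $Q=(\mathcal L^*g_\downarrow)(y)\,g_\uparrow'(z)$. This vanishes unless both arguments lie in $[y_-,y_+]$, where it is nonnegative by~\eqref{eq:signs}.
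\item If $z-y>\sigma$, then $Q=0$ for even $J$. For odd $J$, $Q=(\mathcal L^*g_\uparrow)(y)\,g_\downarrow'(z)$. This again vanishes unless both arguments lie in $[y_-,y_+]$, where both factors are nonpositive. So $Q\ge0$.
\item If $|y-z|\le\sigma$, at most $J+1$ derivatives fall on $\chi$, so $|Q|\le C\sigma^{-J-1}$. The only term of that order contains $H_1-H_2$ undifferentiated. For odd $J$ this difference vanishes on the diagonal and is $O(\sigma)$ on the band, so $|Q|\le C\sigma^{-J}$. For either parity, $|Q|\le C\sigma^{-2k-1}$.
\end{itemize}

On the band $|y-z|\le\sigma$, the population density of $(Y(0),Z)$ is at least $c/\sigma$. For a small constant $c_1>0$ that does not depend on $s$, adding $c_1\sigma^{2k}Q$ to this density therefore leaves it nonnegative. Integration by parts gives
\[
\int Q(y,z)\,dz=0,\qquad\int\pi_j(y)Q(y,z)\,dy=\partial_z\int(\mathcal L\pi_j)(y)H(y,z)\,dy=0 .
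\]
Thus $F$ is unchanged, and so is the distribution of $Y(1)=h(Z)$ in every site. The PATE changes by
\[
c_1\sigma^{2k}\iint h(z)Q(y,z)\,dy\,dz=-c_1\sigma^{2k}\iint h'(z)(\mathcal L1)(y)H(y,z)\,dy\,dz .
\]
The last integrand has constant sign, and $\iint H\ge\iint_{y-z\ge\sigma_0}H_1>0$. The change is therefore at least $cs^{2k}$ in absolute value. An honest interval contains both values of the PATE with probability at least $1-2\alpha$, so $\E|I|\ge(1-2\alpha)cs^{2k}$. This argument also applies when $J=1$ and $k=0$.

\paragraph{Lower bound of order $n^{-1/2}$.}
Let $\psi\ge0$ be a nonzero smooth function with compact support in $(0,1)$. For small $\epsilon>0$, the map $y\mapsto y+\epsilon\psi(y)$ is a diffeomorphism of $[0,1]$. Define $K'(y,\cdot)=K(y+\epsilon\psi(y),\cdot)$, keeping $F$ and $\pi$. Then
\[
\tau'-\tau\ge\epsilon\,(\min h')\,\E_F\psi(Y(0))\ge c\epsilon .
\]
Each $F_j$ has a smooth positive density. Its image under the map therefore has a density within $C\epsilon$ of it uniformly, and Kullback--Leibler divergence at most $C\epsilon^2$ from it. Applying $K$ cannot increase divergence, so the same bound holds for $G_j'$ and $G_j$, uniformly in $s$.

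The control and population samples have unchanged distributions. The divergence between the two distributions of the full data is thus at most $CJn\epsilon^2$. Take $\epsilon=c_2/\sqrt n$ with $c_2$ small. By Pinsker's inequality, the total variation distance is at most $(1-2\alpha)/2$. Under the true model, an honest interval then contains both $\tau$ and $\tau'$ with probability at least $(1-2\alpha)/2$. Hence $\E|I|\ge cn^{-1/2}$.

Both alternatives keep $F$ and $\pi$ fixed. Averaging the two lower bounds proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

In the pooled distribution, the site is independent of $Y(1)$ given $(X,Y(0))$. Hence $\bar\E\{\rho^0\mid X,Y(1)\}=\rho^1$, and
\[
\bar\E|\rho^0-\rho^1|^2=\bar\E|\rho^0|^2-\bar\E|\rho^1|^2 .
\]
The pooled distribution of $(X,Y(0),Y(1))$ has density $\bar\pi$ relative to $\mu$, so $\E_F\psi(Y(1))=\bar\E\{v(X,\rho^0)\psi(Y(1))\}$. Expand $v(X,\rho^0)$ around $\rho^1$. The linear term has conditional mean zero given $(X,Y(1))$, and the remainder is at most $L|\rho^0-\rho^1|^2/2$ in absolute value. This proves the bound. If $Y(0)$ is a function of $(X,Y(1))$, then so is $\rho^0$, and $\rho^0=\rho^1$ almost surely. \qed

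\end{document}
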